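\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Det}{\mathop{\rm Det}}
\newcommand{\CP}{{\mathbb C}P}

\begin{document}
\title{Classification of multipartite entangled states by the hyperdeterminantal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyake classified multipartite entanglement into an onion structure by the hyperdeterminant and its singularities. We carry this structure to every depth, for any number of parties and all local dimensions for which the hyperdeterminant exists. The layers are labeled by an integer rank which is subadditive, never increases under stochastic local operations, and is the Schmidt rank for two parties. A formula for it, free of the hyperdeterminant itself, gives the exact layers of the GHZ and W states of $n$ qubits. We also determine all stabilizer states in the outermost, generic class. Beyond two parties there are exactly four: the absolutely maximally entangled stabilizer states of 3, 5 and 6 qubits, and one state of a four-level system and 4 qubits. Every other one lies in the singular locus of the dual variety.
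\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Entanglement is a resource that distant parties cannot create by local operations and classical communication. Its kinds are usually compared under the stochastic version of these operations (SLOCC), where a conversion need only succeed with a nonzero probability \cite{dur}. A pure state
\begin{equation}
|\Psi\rangle=\sum_{i_1,\ldots,i_n=0}^{k_1,\ldots,k_n}a_{i_1,\ldots,i_n}|i_1\cdots i_n\rangle
\end{equation}
can be converted in this sense exactly to the nonzero vectors $g_1\otimes\cdots\otimes g_n|\Psi\rangle$. We identify the state with the array $A=(a_{i_1,\ldots,i_n})$ of format $d_1\times\cdots\times d_n$, where $d_j=k_j+1$.

For two parties, one integer settles the problem. The states of Schmidt rank at most $j$ form a closed set, these sets are nested like an onion, and SLOCC never moves a state outward.

For more parties, Miyake \cite{miyake} built an onion from the hyperdeterminant $\Det A$ \cite{gkz}. Its outermost, generic class is $\Det A\neq0$. Next come the hypersurface $X^\vee=\{\Det A=0\}$ and its singular locus $X^\vee_{\rm sing}$, whose components are known \cite{weyman}. He completed the classification for the formats $2^3$ and $3\times2\times2$. For $n\geq4$ qubits, he found that the Greenberger-Horne-Zeilinger (GHZ) and W states lie somewhere in $X^\vee_{\rm sing}$, so that these maximally entangled states are not generic.

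The inner layers have since been worked out for other small formats \cite{miyake04,hlt12}. For 4 qubits this includes a subdivision by the multiplicity of $\Det$ \cite{hlt17}. For general $n$, other filtrations have been proposed, by secant varieties \cite{gharahi} and recently by higher dual varieties, which divide the $n$-qubit states into $n$ layers \cite{petitjean}. The vanishing of $\Det$ on GHZ and W was revisited in \cite{bl,jansma}, and the question of which circuits reach the generic class was studied for few qubits in \cite{bl,bataille}. As far as we know, two problems have remained open for general $n$: how deep a given state lies in Miyake's onion, and which of the standard highly entangled states are generic.

In this paper, we study the {\it hyperdeterminantal rank}
\begin{equation}
\label{eq:rank}
r(A)=\deg_t\Det(B+tA),\qquad B\ \mbox{generic}.
\end{equation}
Let $N$ be the degree of $\Det$, and $\nu$ the value of $r$ on completely separable states. We prove three results.

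(i) In every format where $\Det$ exists, the sets $S_j=\{r\leq j\}$ are closed, are preserved by all SLOCC, and continue Miyake's onion: $S_{N-1}=X^\vee$ and $S_{N-2}=X^\vee_{\rm sing}$. The rank is subadditive, equals $j\nu$ on the $j$-level GHZ state, and is given for every state by Eq.~(\ref{eq:general}).

(ii) For $n$ qubits, let $D_n=n!\sum_{i=0}^n(-1)^i/i!$ be the number of derangements. Then $\nu=D_n$ and
\begin{equation}
\label{eq:values}
r({\rm GHZ})=2D_n,\qquad r({\rm W})=n!-nD_{n-1}.
\end{equation}
The least rank of an entangled state is $D_n+D_{n-2}$, and that of a genuinely $n$-partite entangled state is $r({\rm W})$. More than $2^n/(4n)$ layers are nonempty.

(iii) For $n\geq3$, in every format where $\Det$ exists, a stabilizer state has $\Det A\neq0$ if and only if it is one of the following, up to local unitaries and the order of the parties:
\begin{itemize}
\item the 3-qubit GHZ state;
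\item the 5-qubit ring graph state;
\item the 6-qubit hexacode state;
\item the state $\sum_{\mu=0}^{3}|\mu\rangle|\beta_\mu\rangle|\beta_\mu\rangle$ of format $4\times2^4$, where $|\beta_\mu\rangle$ are the four Bell states.
\end{itemize}
All the other stabilizer states lie in $X^\vee_{\rm sing}$.

Several ingredients are known. The multiplicity of a dual variety was expressed in topological terms by Dimca \cite{dimca} and Parusi\'nski \cite{parusinski} (see also \cite{aluffi}), and our Eq.~(\ref{eq:euler}) is a form of their result. The number $\nu$, which is the degree of $\Det$ in one entry, was calculated by Goertz \cite{goertz}. A degree along a line also serves as a rank in the theory of hyperbolic polynomials \cite{branden}.

The paper proceeds as follows. Section~\ref{sec:rank} derives the basic properties of the rank. Section~\ref{sec:tools} gives two ways to locate a state without expanding $\Det$. They are applied to the $n$-qubit onion in Sec.~\ref{sec:qubit} and to stabilizer states in Sec.~\ref{sec:stab}. Section~\ref{sec:conclusion} concludes.

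\section{Rank of entangled states from the duality}
\label{sec:rank}

\subsection{Preliminary: dual variety}
\label{sec:prelim}
We order the parties so that $d_1\geq\cdots\geq d_n\geq2$, and assume throughout the polygon inequality
\begin{equation}
\label{eq:polygon}
k_j\leq\sum_{i\neq j}k_i\quad\mbox{for all }j.
\end{equation}
The Segre variety $X=\CP^{k_1}\times\cdots\times\CP^{k_n}$ has dimension $K=\sum_jk_j$. A state defines the multilinear form
\begin{equation}
F(A,x)=\sum a_{i_1,\ldots,i_n}x^{(1)}_{i_1}\cdots x^{(n)}_{i_n}
\end{equation}
and its zero set $H_A\subset X$. A point $x\in X$ where $F$ and all its first derivatives vanish is called {\it critical}. The dual variety $X^\vee$ consists of the states having a critical point.

We use the following facts \cite{gkz,dimca,parusinski}. Equation~(\ref{eq:polygon}) is the condition for $X^\vee$ to be a hypersurface, and $\Det$ is its irreducible equation. At a smooth point of $X^\vee$, the section $H_A$ has exactly one critical point, and it is a node, i.e., its Hessian is nondegenerate. If the critical points of $H_A$ are exactly $j$ nodes, then $\Det$ has multiplicity $j$ at $A$.

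\subsection{Main idea: degree along a line}
\label{sec:idea}
For square matrices, $\det(B+tA)$ has degree ${\rm rank}\,A$ in $t$ when $B$ is generic. So the determinant alone knows every layer of the bipartite onion, and Eq.~(\ref{eq:rank}) is the Schmidt rank for $n=2$. Four features survive for all $n$.

First, the identity $\Det(B+tA)=t^N\Det(A+B/t)$ shows that $N-r(A)$ is the multiplicity of $\Det$ at $A$. Writing $M$ for the space of all states, we obtain
\begin{equation}
M=S_N\supset S_{N-1}\supset S_{N-2}\supset\cdots,
\end{equation}
with $S_{N-1}=X^\vee$ and $S_{N-2}=X^\vee_{\rm sing}$.

Second, $r(A)\leq j$ means that the coefficients of $t^{j+1},\ldots,t^N$ vanish identically in $B$. These are polynomial conditions on $A$, so $S_j$ is closed. It is invariant under invertible local operations, because they change $\Det$ by a nonzero factor. Every local operation is a limit of invertible ones. Hence $r$ increases neither under SLOCC nor in a limit of SLOCC. Any state can be projected to a completely separable one, so $r\geq\nu$.

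Third, the degree in Eq.~(\ref{eq:rank}) is at most $r(A)$ for {\it every} $B$. Thus $\Det(B+sA+tA')$ has degree at most $r(A)$ in $s$ and at most $r(A')$ in $t$. Setting $s=t$ gives
\begin{equation}
r(A+A')\leq r(A)+r(A').
\end{equation}
In particular $\nu\geq1$, and a limit of sums of $j$ product vectors has $r\leq j\nu$.

Fourth, this bound is attained. We prove in Appendix~\ref{app:ghz} that
\begin{equation}
\label{eq:ghz}
r\Big(\sum_{i=0}^{j-1}|i\,i\cdots i\rangle\Big)=j\nu\qquad(1\leq j\leq d_n).
\end{equation}
Therefore $r/\nu$ lies between the number of levels of any GHZ state obtainable from $A$ and the border tensor rank of $A$.

\section{Locating a state without the hyperdeterminant}
\label{sec:tools}
The degree $N$ is already 128 for 5 qubits and 880 for 6 qubits. We need methods that use only the form $F$.

\subsection{Euler characteristics}
\label{sec:euler}
Let $U=X-H_A$, and let $\chi$ be the topological Euler characteristic. For generic $B$, we first show that
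\begin{equation}
\label{eq:euler}
r(A)=(-1)^K\chi(U-H_B).
\end{equation}
Apply Sard's theorem to the projection of $X^\vee$ from $A$. It shows that, away from $A$, a generic line through $A$ meets $X^\vee$ transversally at smooth points. So $H_{B+tA}$ has one node for $r(A)$ values of $t\in{\mathbb C}$ and is smooth otherwise.

All smooth sections have the same Euler characteristic $\chi_0$. A node collapses a sphere of real dimension $K-1$ and changes this value to $\chi_0+(-1)^K$. The map $U\to{\mathbb C}$, $x\mapsto-F(B,x)/F(A,x)$, has the fibers $H_{B+tA}-Z$, where $Z=H_A\cap H_B$. Since $\chi({\mathbb C})=1$, summing over the fibers gives
\begin{equation}
\chi(U)=\chi_0-\chi(Z)+(-1)^Kr(A).
\end{equation}
Here $\chi_0-\chi(Z)=\chi(U\cap H_B)$, and Eq.~(\ref{eq:euler}) follows.

We now trade the generic entangled state $B$ for generic {\it local} projections. For $b=(b_1,\ldots,b_n)$ with $0\leq b_j\leq k_j$, let $U_b$ be the part of $U$ where each $x^{(j)}$ lies in a fixed generic subspace of codimension $b_j$. Define integers $w_b$, independent of the state, by
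\begin{equation}
\label{eq:weights}
\sum_bw_b\,u_1^{b_1}\cdots u_n^{b_n}=\Big(1+\sum_{j=1}^n\frac{u_j}{1-u_j}\Big)^{-1}.
\end{equation}
Then
\begin{equation}
\label{eq:general}
r(A)=(-1)^K\sum_{0\leq b_j\leq k_j}w_b\,\chi(U_b).
\end{equation}

To prove this, we use the Chern-Schwartz-MacPherson class $c(V)\in H^*(X)$ of a constructible set $V\subset X$, which satisfies $\int_Xc(V)=\chi(V)$ \cite{macpherson}. If a smooth hypersurface $H$ is transversal to a Whitney stratification adapted to $V$, then
\begin{equation}
\label{eq:csm}
c(V\cap H)=c(V)\,\frac{[H]}{1+[H]}
\end{equation}
by Theorem~1.2 of \cite{schurmann}. By Bertini's theorem, this applies to a generic member of any linear system without base points.

Let $h_j$ be the hyperplane class of the $j$-th factor, and put $u_j=h_j/(1+h_j)$. Repeated use of Eq.~(\ref{eq:csm}) gives
\begin{align}
\chi(U_b)&=\int_Xc(U)\,u_1^{b_1}\cdots u_n^{b_n},\\
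\chi(U-H_B)&=\int_X\frac{c(U)}{1+h_1+\cdots+h_n}.
\end{align}
Substituting $h_j=u_j/(1-u_j)$ in the second line, and using $u_j^{k_j+1}=0$, we obtain Eq.~(\ref{eq:general}).

\subsection{Local symmetries}
\label{sec:symmetry}
Let $p$ be a prime and $T$ a nonempty set of parties. Call $g=g_1\otimes\cdots\otimes g_n$ {\it balanced with support} $T$ if $g_j=1$ for $j\notin T$, while for $j\in T$ we have $g_j^p=1$ and each $p$-th root of unity has the multiplicity $e_j=d_j/p$. We prove the following criterion.

{\it If $|\Psi\rangle$ is an eigenvector of a balanced operator with support $T$, then}
\begin{equation}
\label{eq:criterion}
\sum_{j\notin T}d_j\geq n\quad\Longrightarrow\quad\Det A=0.
\end{equation}

Put $\kappa=\sum_{j\notin T}k_j$. The hypothesis then reads $\kappa\geq|T|$. Let $\zeta$ be the eigenvalue of $|\Psi\rangle$, and choose $p$-th roots of unity $\lambda_j$ $(j\in T)$ with $\prod_j\lambda_j\neq\zeta$. Let $E_j$ be the $\lambda_j$-eigenspace of the transpose of $g_j$ for $j\in T$, and the whole space for $j\notin T$. We look for a critical point in $Y=\prod_j{\mathbb P}(E_j)$, whose dimension is
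\begin{equation}
\dim Y=\kappa+\sum_{j\in T}(e_j-1).
\end{equation}

On a tuple of eigenvectors, $F$ vanishes unless the product of the eigenvalues is $\zeta$. So $F$ vanishes on $Y$, and so do its derivatives in $x^{(j)}$ for $j\notin T$. For $j\in T$, the derivative in $x^{(j)}$ vanishes along all eigenspaces but one. There remain $e_j$ equations for each $j\in T$, which are multilinear in the $x^{(i)}$ with $i\neq j$.

These equations form a section of a vector bundle on $Y$. With $h_i$ now denoting the hyperplane classes of $Y$, its top Chern class is
\begin{equation}
\label{eq:chern}
\prod_{j\in T}\Big(\sum_{i\neq j}h_i\Big)^{e_j}.
\end{equation}
They have a common zero if this class is nonzero. No cancellation occurs in Eq.~(\ref{eq:chern}). It therefore suffices to assign each equation of type $j$ to a factor $i\neq j$, with at most $\dim{\mathbb P}(E_i)$ equations on the factor $i$. By Hall's marriage theorem, this is possible if
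\begin{equation}
\label{eq:hall}
\sum_{j\in T}e_j\leq\dim Y,\qquad e_j\leq\kappa+y_j\quad(j\in T),
\end{equation}
where $y_j=\sum_{i\in T,\,i\neq j}(e_i-1)$.

The first inequality is $\kappa\geq|T|$. For the second, Eq.~(\ref{eq:polygon}) gives
\begin{align}
pe_j-1&\leq py_j+(p-1)(|T|-1)+\kappa\nonumber\\
&\leq p(y_j+\kappa)-(p-1),
\end{align}
and hence $e_j\leq y_j+\kappa$. This proves Eq.~(\ref{eq:criterion}).

For qubits, the hypothesis is $|T|\leq n/2$. The symmetry $\sigma_z\otimes\sigma_z$ of GHZ thus reproduces Miyake's threshold $n\geq4$. More generally, $\Det$ vanishes on the entire code space of any qubit stabilizer code with a nontrivial check of weight at most $n/2$.

\section{Onion structure in the $n$-qubit (format $2^n$) case}
\label{sec:qubit}
For qubits, $b_j\in\{0,1\}$ and $w_b=(-1)^{|b|}|b|!$, where $|b|=\sum_jb_j$. For a set $T$ of qubits, fix the $x^{(j)}$ with $j\notin T$ at generic values, and let $\chi_T$ be the Euler characteristic of $\{F\neq0\}\subset(\CP^1)^T$. Equation~(\ref{eq:general}) becomes
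\begin{equation}
\label{eq:qubit}
r(A)=\sum_{T\subset\{1,\ldots,n\}}(-1)^{|T|}\,(n-|T|)!\;\chi_T,
\end{equation}
with $\chi_\emptyset=1$.

\subsection{Layers of typical states}
For a completely separable state, the set $\{F\neq0\}$ is ${\mathbb C}^{|T|}$. So every $\chi_T$ is 1 and $\nu=D_n$, in agreement with \cite{goertz}. Equation~(\ref{eq:ghz}) then gives $r({\rm GHZ})=2D_n$.

Next, take a Bell pair on the qubits 1 and 2, with the others in a product state. If $T$ contains both, then $\chi_T=\chi(\CP^1\times\CP^1)-\chi(\CP^1)=2$. Otherwise $\chi_T=1$. Hence $r=D_n+D_{n-2}$.

For $|{\rm W}\rangle=|10\cdots0\rangle+\cdots+|0\cdots01\rangle$ and $|T|=s\geq1$, the restricted form is proportional to
\begin{equation}
\Big(c+\sum_{j\in T}\frac{x^{(j)}_1}{x^{(j)}_0}\Big)\prod_{j\in T}x^{(j)}_0,
\end{equation}
where $c$ is a constant. Where no $x_0^{(j)}$ vanishes, $\{F\neq0\}$ is ${\mathbb C}^s$ minus a hyperplane, which has $\chi=0$. Where exactly one vanishes, we get $s$ copies of ${\mathbb C}^{s-1}$. Elsewhere $F=0$. Thus $\chi_T=s$, and
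\begin{equation}
r({\rm W})=n!+n!\sum_{s=1}^n\frac{(-1)^s}{(s-1)!}=n!-nD_{n-1}.
\end{equation}

Table~\ref{tab} lists these values. The degree of $\Det$ is $N=n!\sum_{i=0}^n(-2)^i(n-i+1)/i!$ \cite{gkz}, which is asymptotic to $(n+3)\,n!/e^2$. Consequently,
\begin{equation}
\frac{r({\rm GHZ})}{N}\sim\frac{2e}{n},\qquad\frac{r({\rm W})}{\nu}\to e-1.
\end{equation}
Membership in $X^\vee_{\rm sing}$ says that $\Det$ vanishes at GHZ to order at least 2. The exact order is $N-2D_n$, which is almost the full degree for large $n$.

\begin{table}[t]
\caption{The hyperdeterminantal rank of $n$-qubit states.}
\label{tab}
\begin{tabular}{lrrrrr}
\hline\hline
$n$ & 2 & 3 & 4 & 5 & 6\\
\hline
generic & 2 & 4 & 24 & 128 & 880\\
GHZ & 2 & 4 & 18 & 88 & 530\\
W & 2 & 3 & 16 & 75 & 456\\
one Bell pair & 2 & 2 & 10 & 46 & 274\\
separable & 1 & 2 & 9 & 44 & 265\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Innermost layers}
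We use a simple degeneration, for which we claim no novelty. Write $F$ as a polynomial $f$ in the affine coordinates $t_j=x^{(j)}_1/x^{(j)}_0$. If the state is genuinely $n$-partite entangled, $f$ is irreducible and involves every $t_j$. Each $\partial f/\partial t_j$ is then nonzero and free of $t_j$, so it is not divisible by $f$. Hence there is a zero $t^o$ of $f$ at which all $c_j=\partial f/\partial t_j$ are nonzero, and
\begin{equation}
\lim_{\epsilon\to0}\frac1\epsilon f\Big(t^o_1+\frac{\epsilon t_1}{c_1},\ldots,t^o_n+\frac{\epsilon t_n}{c_n}\Big)=t_1+\cdots+t_n.
\end{equation}
So W is a limit of SLOCC images of the state, and $r\geq r({\rm W})$.

An arbitrary entangled state has a genuinely entangled tensor factor on at least two qubits. Degenerating that factor to W and projecting the surplus qubits leaves one Bell pair. Thus every entangled state has $r\geq D_n+D_{n-2}$. For $n\neq3$ we have $D_{n-2}>0$, so the core $S_\nu$ consists exactly of the completely separable states. For $n=3$ it also contains the biseparable ones, which the local ranks distinguish.

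\subsection{Outermost layers}
Let $C\subset\{0,1\}^n$ be a set of strings at mutual Hamming distance at least 4. Set to zero the amplitudes within distance 1 of $C$, and take the others generic.

By Bertini's theorem, a critical point is a common zero of the retained monomials. These zeros form the coordinate lines that join a string $c\in C$ to its neighbors. On the line in the direction $j$, the derivative in a direction $i\neq j$ vanishes only at $c$, since the amplitude of $c$ with the bits $i,j$ flipped is nonzero. The Hessian at $c$ is a generic symmetric matrix with zero diagonal, so it is nondegenerate.

Thus the critical points are $|C|$ nodes, and $r=N-|C|$. A shortened extended Hamming code has more than $2^n/(4n)$ words, and $C$ may be any subset of it. This completes the proof of (ii).

\section{Classification of stabilizer states}
\label{sec:stab}
We label the basis of the party $j$ by any abelian group of order $d_j$. Its Pauli operators are the products of a translation and a multiplication by a character. This covers qudits of any dimension and parties holding several qudits.

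A stabilizer state is the common fixed vector of an abelian group $L$ of order $d_1\cdots d_n$, whose elements are tensor products of Pauli operators with phases. Let $L_T$ be the subgroup acting trivially outside $T$, and put $d_T=\prod_{j\in T}d_j$. Nonscalar Pauli operators are traceless, so the reduced state on $T$ is $d_T^{-1}\sum_{s\in L_T}s$. It is proportional to a projector of rank $d_T/|L_T|$. The complementary set $\bar T$ gives the same rank:
\begin{equation}
\label{eq:ranks}
d_T/|L_T|=d_{\bar T}/|L_{\bar T}|.
\end{equation}

\subsection{Reduction to three types of formats}
Suppose $n\geq3$ and $\Det A\neq0$. If $L_T$ is nontrivial, it has an element of prime order $p$. Rescale the tensor factors so that their $p$-th powers are 1 and the scalar ones equal 1. The first $p-1$ powers of a nonscalar factor are traceless, so the operator is balanced, with support inside $T$. Equations~(\ref{eq:criterion}) and (\ref{eq:ranks}) now give, for every set $R$ of parties,
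\begin{equation}
\label{eq:key}
\sum_{j\in R}d_j\geq n\ \Longrightarrow\ L_{\bar R}=\{1\},\ \ d_{\bar R}\mbox{ divides }d_R.
\end{equation}

Let $n=2m+1$ be odd. The set $R=\{2,4,\ldots,2m\}$ has $d_{\bar R}>d_R$, so $\sum_{j\in R}d_j\leq2m$. This forces $d_2=\cdots=d_n=2$. Taking any $m+1$ of these qubits as $R$, we see that $2^{m-1}d_1$ divides $2^{m+1}$. Thus $d_1$ is 2 or 4.

Let $n=2m$ be even. Equation~(\ref{eq:key}) applies to $R=\{2,4,\ldots,2m\}$ and forces $d_{2i-1}=d_{2i}$ for all $i$. For $R=\{2,4,\ldots,2m-2\}$ we have $d_{\bar R}>d_R$, so
\begin{equation}
d_2+d_4+\cdots+d_{2m-2}\leq2m-1.
\end{equation}
The format is therefore $2^n$, $3^2\times2^{n-2}$, or $3^4$. The second is impossible: with the qubits as $R$, Eq.~(\ref{eq:key}) would make 9 divide $2^{n-2}$.

It remains to treat the formats $3^4$, $2^n$, and $4\times2^{2m}$.

\subsection{4-qutrit (format $3^4$) case}
Up to phases, $L$ is a subspace of $({\mathbb F}_3^2)^4$, isotropic for the sum of the four symplectic forms. By Eq.~(\ref{eq:key}), no nontrivial element acts on only one or two parties. So $L_{\{1,2,3\}}$ has order 9 and consists of the vectors $(v,\phi_2v,\phi_3v,0)$ with invertible $\phi_2,\phi_3$.

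Isotropy gives $1+\det\phi_2+\det\phi_3=0$ in ${\mathbb F}_3$, so both determinants are 1. Local Clifford unitaries then bring this subgroup to $\{(v,v,v,0)\}$. Likewise, a Clifford unitary on the fourth party brings $L_{\{1,2,4\}}$ to $\{(v,\phi v,0,v)\}$. The two subgroups commute, so $\phi=-1$, and together they generate $L$.

Hence there is only one candidate up to local unitaries. It can be written as $\sum_{a,b\in{\mathbb F}_3}|a,b,-a-b,b-a\rangle$, since this stabilizer state has maximally mixed pairs. Its form is
\begin{equation}
F=\sum_{a\in{\mathbb F}_3}x_a\,(v_0y_az_a+v_1y_{a+1}z_{a+2}+v_2y_{a+2}z_{a+1}).
\end{equation}
Take $x=y=z=v=(0,1,-1)$. For this $v$, $F$ is the determinant of the vectors $x,y,z$, whose derivatives vanish at $x=y=z$. The derivatives in $v$ are $\sum_ax_a^3=0$ and $3x_0x_1x_2=0$. This is a critical point, so the format $3^4$ has no generic stabilizer state.

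\subsection{$n$-qubit (format $2^n$) case}
\label{sec:ame}
Equation~(\ref{eq:key}) says that every set of at most $n/2$ qubits is maximally mixed, i.e., the state is absolutely maximally entangled. Equivalently, $L$ is a self-dual additive code over ${\mathbb F}_4$ of distance greater than $n/2$ \cite{crss}.

The distance of such a code is at most $2\lfloor n/6\rfloor+2$, or one more if $n\equiv5\pmod6$ \cite{rains}. This excludes $n\geq12$. By the classification of the shorter codes \cite{danielsen}, the only possibilities with $n\geq3$ are $n=3,5,6$, with one state each up to local Clifford unitaries and permutations. They are GHZ, the ring state, and the hexacode state.

We show that all three are generic, using the moment method by which Tiet\"av\"ainen bounded covering radii \cite{tietavainen}. Suppose that $x$ is a critical point. Let the party $j$ measure in an orthonormal basis whose vector number 0 is proportional to the complex conjugate of $x^{(j)}$. Criticality says that the strings $z$ of outcomes with at most one nonzero entry have zero amplitude. So the number $w$ of nonzero outcomes satisfies
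\begin{equation}
\label{eq:w}
w\geq2\quad\mbox{with certainty}.
\end{equation}
On the other hand, the outcomes on a maximally mixed set of parties are independent and uniform.

For $n=3$, the mean $\langle w\rangle=3/2$ contradicts Eq.~(\ref{eq:w}).

For $n=6$, the first three moments of $w$ are binomial. The variable $u=w-3$ has $\langle u\rangle=\langle u^3\rangle=0$ and $\langle u^2\rangle=3/2$. Therefore
\begin{equation}
\langle(w-2)(w-4)^2\rangle=\langle u^3-u^2-u+1\rangle=-\tfrac12,
\end{equation}
which again contradicts Eq.~(\ref{eq:w}).

For $n=5$, we have $\langle w\rangle=5/2$ and $\langle w^2\rangle=15/2$, so $\langle(w-2)(5-w)\rangle=0$. Hence $w$ is 2 or 5, and $w=5$ has probability $1/6$. Two given outcomes are both 1 with probability $1/4$, so each string of weight 2 has probability $1/12$. For any three qubits, it follows that
\begin{equation}
\label{eq:triple}
\langle(-1)^{z_i+z_j+z_l}\rangle=-\tfrac16+\tfrac{4-6}{12}=-\tfrac13.
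\end{equation}

The ring state is stabilized by $s_j=\sigma_z^{(j-1)}\sigma_x^{(j)}\sigma_z^{(j+1)}$, with indices modulo 5. By Eq.~(\ref{eq:ranks}), each of the ten triples supports exactly one nontrivial element of $L$. These are the five $s_j$ and the five
\begin{equation}
s_js_{j+1}s_{j+3}=\pm\sigma_y^{(j)}\sigma_y^{(j+1)}\sigma_x^{(j+3)}.
\end{equation}
In this list each qubit carries each Pauli matrix twice.

Write the observable $(-1)^{z_j}$ as $\xi_j\sigma_x+\eta_j\sigma_y+\theta_j\sigma_z$, with a real unit vector $(\xi_j,\eta_j,\theta_j)$. Up to sign, the left side of Eq.~(\ref{eq:triple}) is the product of the three components selected by the element of $L$ on that triple. Multiplying over the ten triples gives
\begin{equation}
3^{-10}=\prod_{j=1}^5(\xi_j\eta_j\theta_j)^2\leq27^{-5}=3^{-15},
\end{equation}
a contradiction. Appendix~\ref{app:ring} gives an independent proof for this state \cite{note}.

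\subsection{Format $4\times2^{2m}$ case}
The polygon inequality requires $m\geq2$. By Eq.~(\ref{eq:key}), the first party is maximally mixed, so the subgroup $L'$ acting only on the qubits has order $4^{m-1}$. Now take the first party and any $m-1$ qubits as $R$. We find that every nontrivial element of $L'$ acts on at least $m+2$ qubits.

Suppose $m\geq3$. The elements of $L'$ that are trivial on $m-3$ chosen qubits form a group of order $q\geq16$. At most $3q/4$ of them act on any one of the other $m+3$ qubits. So $(q-1)(m+2)\leq\frac34q(m+3)$, and thus $m+2\leq\frac45(m+3)$. This is false for $m\geq3$.

Hence $m=2$, and the three nontrivial elements of $L'$ act on all four qubits. Up to local unitaries, $L'$ is generated by $\sigma_x^{\otimes4}$ and $\sigma_z^{\otimes4}$. The state purifies the projector onto their fixed space, so it is $\sum_\mu|\mu\rangle|\beta_\mu\rangle|\beta_\mu\rangle$ up to a unitary on the first party.

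This is a stabilizer state, and we show that it is generic. Any three of its qubits are maximally mixed, and so is the first party together with one qubit. Assume a critical point, measure as in Sec.~\ref{sec:ame}, and let $w'$ count the nonzero outcomes of the qubits. Its first three moments are binomial, which gives
\begin{equation}
\langle(w'-1)(w'-3)^2\rangle=0.
\end{equation}
Equation~(\ref{eq:w}) implies $w'\geq1$, so $w'$ is 1 or 3. When the first party obtains 0, Eq.~(\ref{eq:w}) forces $w'=3$. But this event has probability $1/4$, and the conditional mean of $w'$ is 2. So there is no critical point.

\subsection{The remaining stabilizer states}
Finally, suppose that a stabilizer state with $n\geq3$ is a smooth point of $X^\vee$. It has a unique critical point $x$. The group $L$ permutes the critical points, so the product vector conjugate to $x$ is a common eigenvector of $L$.

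Every common eigenvector is obtained from $|\Psi\rangle$ by local Pauli operators. Hence $|\Psi\rangle$ is completely separable. Such a state has infinitely many critical points for $n\geq3$, which is a contradiction. This completes the proof of (iii).

\section{Conclusion}
\label{sec:conclusion}
The degree of the hyperdeterminant along a line extends the Schmidt rank to many parties, and it continues Miyake's onion from the generic class down to the separable states. For $n$ qubits, we have found the exact layers of GHZ and W, and the innermost layers containing entangled and genuinely entangled states.

Miyake's observation that GHZ is not generic extends to all stabilizer states with $n\geq3$, apart from exactly four. In particular, a qubit stabilizer state is generic if and only if it is absolutely maximally entangled. For $n=4$ and $n\geq7$, no stabilizer state of any admissible format is generic. Since $X^\vee$ is closed, SLOCC cannot then even approximate a generic state from a stabilizer state of the same format. Bataille asked whether CNOT circuits on product states reach the generic class for every number of qubits \cite{bataille}. For stabilizer inputs, the answer is negative unless $n=2,3,5,6$. Other inputs are not covered by our argument.

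The sets $S_j$ are totally ordered, so they also classify mixed states in the manner of \cite{miyake}. One assigns to $\rho$ the least $j$ such that $\rho$ is a mixture of states in $S_j$. For two parties this is the Schmidt number \cite{terhal}.

Two limitations remain. (i) A single integer cannot separate the continuously many SLOCC orbits, so $r(A)\geq r(A')$ is only a necessary condition for a conversion. (ii) Equation~(\ref{eq:general}) avoids the hyperdeterminant, but we do not claim that its Euler characteristics can be found efficiently for an arbitrary state.

\appendix
\section{Rank of the GHZ states in any format}
\label{app:ghz}
For a set $I$ of multi-indices, let $\deg_IP$ be the total degree of a polynomial $P$ in the entries $a_v$, $v\in I$. A generic state supported on $I$ has $r=\deg_I\Det$.

Take $I=\{(i,\ldots,i):0\leq i<j\}$. All states with exactly this support are SLOCC equivalent. So Eq.~(\ref{eq:ghz}) says that $\delta(\Det)=0$, where
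\begin{equation}
\delta(P)=\sum_{v\in I}\deg_{\{v\}}P-\deg_IP.
\end{equation}
We have $\delta\geq0$ and $\delta(PP')=\delta(P)+\delta(P')$. It therefore suffices to find a nonzero multiple $E$ of $\Det$ with $\delta(E)=0$.

Regard the multi-indices as the vertices of the product of simplices $Q$, and let $E$ be the principal determinant of this configuration. By Theorems 1.2 and 1.4 in Chapter~10 of \cite{gkz}, $\Det$ divides $E$, and the Newton polytope of $E$ is the secondary polytope. The latter is the convex hull of one vector for each triangulation of $Q$ with these vertices. The $v$-th component of this vector is the total normalized volume of the simplices containing $v$.

The sum of the components over $v\in I$ is $K+1$ times the integral of the piecewise linear function that equals 1 on $I$ and 0 on the other vertices. Maximizing over the triangulations gives
\begin{equation}
\label{eq:envelope}
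\deg_IE=(K+1)\int_Q\gamma_I,
\end{equation}
where $\gamma_I$ is the least concave function with these vertex values. The same holds with any single vertex in place of $I$.

A point of $Q$ is a tuple of probability distributions $\pi^{(1)},\ldots,\pi^{(n)}$. The value of $\gamma_I$ there is the largest mass that a joint distribution with these marginals can put on $I$. For the vertex $(i,\ldots,i)$ alone, this mass is $\min_l\pi^{(l)}_i$.

These maxima can be attained for all $i<j$ at once. Indeed, after the masses are placed, the remaining marginals are nonnegative and have equal totals, so they can be coupled. Hence $\gamma_I=\sum_{v\in I}\gamma_{\{v\}}$, and Eq.~(\ref{eq:envelope}) gives $\delta(E)=0$.

\section{Second proof for the 5-qubit ring state}
\label{app:ring}
Put $\Lambda_j={\rm diag}(x^{(j)}_0,x^{(j)}_1)$ and ${\sf H}=\sigma_x+\sigma_z$. The form of the ring state is $F={\rm tr}\,P_j$ for any $j$, where
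\begin{equation}
P_j=\Lambda_j{\sf H}\Lambda_{j+1}{\sf H}\cdots\Lambda_{j+4}{\sf H}.
\end{equation}
The diagonal entries of $P_j$ are $x^{(j)}_a\,\partial F/\partial x^{(j)}_a$. Suppose that $x$ is critical, so that every $P_j$ lies in the span of $\sigma_x$ and $\sigma_y$.

Assume first that all $\Lambda_j$ are invertible. Then $P_{j+1}={\sf H}^{-1}\Lambda_j^{-1}P_j\Lambda_j{\sf H}$ also lies in the span of $\sigma_z$ and $\sigma_y$. So every $P_j$ is a nonzero multiple of $\sigma_y$. It follows that $\Lambda_j^{-1}\sigma_y\Lambda_j\propto\sigma_y$, i.e., $\Lambda_j$ is proportional to 1 or $\sigma_z$. But then $P_1$ is proportional to a Pauli operator times ${\sf H}$, and not to $\sigma_y$.

Otherwise, by a rotation of the ring and the symmetry $s_1$, we may take $x^{(1)}=(1,0)$. Put
\begin{equation}
\begin{split}
y&={\sf H}x^{(2)},\qquad u_a=y_ax^{(3)}_a,\\
y'&={\sf H}x^{(5)},\qquad v_a=y'_ax^{(4)}_a.
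\end{split}
\end{equation}
Then $F=u^{\rm T}{\sf H}v$, and $\partial F/\partial x^{(1)}_1$ is the same expression with the two components of $y$, and those of $y'$, exchanged. The derivatives in the other four parties give, for $a=0,1$,
\begin{equation}
\begin{split}
({\sf H}v)_a\,y_a&=({\sf H}v)_a\,x^{(3)}_a=0,\\
({\sf H}u)_a\,y'_a&=({\sf H}u)_a\,x^{(4)}_a=0.
\end{split}
\end{equation}

If $({\sf H}v)_a\neq0$ for some $a$, then $y_a=x^{(3)}_a=0$, and $u$ has exactly one nonzero component. Both components of ${\sf H}u$ are then nonzero, so $y'=0$, which is impossible. Thus $v=0$, and likewise $u=0$.

So $y$ and $x^{(3)}$ are multiples of different basis vectors, and the same holds for $y'$ and $x^{(4)}$. After the exchange, $u$ and $v$ each have exactly one nonzero component. Hence $\partial F/\partial x^{(1)}_1\neq0$, and $x$ is not critical.

\begin{thebibliography}{99}
\bibitem{dur} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A {\bf 62}, 062314 (2000).
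\bibitem{miyake} A. Miyake, Phys. Rev. A {\bf 67}, 012108 (2003), quant-ph/0206111.
\bibitem{gkz} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants} (Birkh\"auser, Boston, 1994).
\bibitem{weyman} J. Weyman and A. Zelevinsky, Ann. Inst. Fourier {\bf 46}, 591 (1996).
\bibitem{miyake04} A. Miyake and F. Verstraete, Phys. Rev. A {\bf 69}, 012101 (2004).
\bibitem{hlt12} F. Holweck, J.-G. Luque, and J.-Y. Thibon, J. Math. Phys. {\bf 53}, 102203 (2012).
\bibitem{hlt17} F. Holweck, J.-G. Luque, and J.-Y. Thibon, J. Math. Phys. {\bf 58}, 022201 (2017), arXiv:1606.05569.
\bibitem{gharahi} M. Gharahi, S. Mancini, and G. Ottaviani, Phys. Rev. Research {\bf 2}, 043003 (2020).
\bibitem{petitjean} C. Petitjean and F. Holweck, {\it Osculatory depth and contact loci of multiqubit states}, arXiv:2612.31066.
\bibitem{bl} M. Bataille and J.-G. Luque, {\it Quantum circuits of c-Z and SWAP gates: optimization and entanglement}, arXiv:1810.01769.
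\bibitem{jansma} A. Jansma, {\it Superdense coding and stabiliser codes with Ising-coupled entanglement}, arXiv:2404.06454.
\bibitem{bataille} M. Bataille, {\it Quantum circuits generating four-qubit maximally entangled states}, arXiv:2110.06362.
\bibitem{dimca} A. Dimca, Rev. Roumaine Math. Pures Appl. {\bf 31}, 535 (1986).
\bibitem{parusinski} A. Parusi\'nski, Bull. London Math. Soc. {\bf 23}, 429 (1991).
\bibitem{aluffi} P. Aluffi and F. Cukierman, Manuscripta Math. {\bf 78}, 245 (1993).
\bibitem{goertz} M. Goertz, {\it Linear optimization degrees of varieties}, arXiv:2612.32434.
\bibitem{branden} P. Br\"and\'en, Adv. Math. {\bf 226}, 1202 (2011).
\bibitem{macpherson} R. D. MacPherson, Ann. of Math. {\bf 100}, 423 (1974).
\bibitem{schurmann} J. Sch\"urmann, {\it Chern classes and transversality for singular spaces}, arXiv:1510.01986.
\bibitem{crss} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, IEEE Trans. Inf. Theory {\bf 44}, 1369 (1998).
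\bibitem{rains} E. M. Rains, IEEE Trans. Inf. Theory {\bf 45}, 2361 (1999).
\bibitem{danielsen} L. E. Danielsen and M. G. Parker, J. Combin. Theory Ser. A {\bf 113}, 1351 (2006).
\bibitem{tietavainen} A. Tiet\"av\"ainen, IEEE Trans. Inf. Theory {\bf 36}, 1472 (1990).
\bibitem{note} As we recall it, the case-by-case study in \cite{bl} reports no generic 5-qubit graph state. We have not reexamined that calculation. The ring state would be an exception to it, which is why we give two proofs.
\bibitem{terhal} B. M. Terhal and P. Horodecki, Phys. Rev. A {\bf 61}, 040301(R) (2000).
\end{thebibliography}
\end{document}
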